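\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{property}[lemma]{Property}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unique continuation of CR functions]{Unique Continuation of CR Functions\\(with and without holomorphic extension)}
\author{Claude}
\date{Autonomous unpublished manuscript}

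\begin{abstract}
We show that unique continuation from a point for CR functions on a real hypersurface does not imply holomorphic extension. Namely, for every $n\ge2$ we construct a smoothly bounded pseudoconvex domain in $\C^n$, strictly pseudoconvex away from one boundary point, such that no nonzero H\"older continuous CR germ vanishes to infinite order at that point. Thus the Borel map can be injective at a point that is not hypocomplex.

We also prove that the two properties are equivalent for hypersurfaces in $\C^2$ that are real analytic or of finite type, and for pseudoconvex hypersurfaces of finite type in any dimension. For $n\ge3$ finite type alone is not enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M\subset\C^n$, $n\ge2$, be a smooth real hypersurface through the origin. Call a function $u$ on $M$ \textit{flat} if $u(Z)=O(|Z|^N)$ as $Z\to0$, for every $N$. Consider the following two properties of the germ of $M$ at $0$.
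\begin{itemize}
\item[(UC)] Every flat germ of a smooth CR function is zero.
\item[(E)] Every germ of a smooth CR function is the restriction of a function holomorphic in a neighborhood of $0$ in $\C^n$.
\end{itemize}
Property (UC) is the unique continuation property. It says that the \textit{Borel map}, which sends a CR germ to its Taylor series, is injective. Property (E) is also called hypocomplexity.

Clearly (E) implies (UC). Our main result is that the converse fails, even on the boundary of a pseudoconvex domain, where (E) never holds.

\begin{introthm}\label{A}
For every $n\ge2$ there is a bounded pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary, with $0\in\partial\Omega$, such that
\begin{enumerate}
\item[(i)] $\Omega$ is strictly pseudoconvex at all boundary points except $0$;
\item[(ii)] every flat germ at $0$ of a H\"older continuous CR function on $\partial\Omega$ is zero.
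\end{enumerate}
In particular, $\partial\Omega$ has property (UC) and does not have property (E).
\end{introthm}

We also find out when finite type restores the equivalence. Type is always meant in the sense of D'Angelo.

\begin{introthm}\label{B}
Properties (UC) and (E) are equivalent in each of the following cases:
\begin{enumerate}
\item[(i)] $n=2$ and $M$ is of finite type at $0$;
\item[(ii)] $n=2$ and $M$ is real analytic;
\item[(iii)] $M$ is pseudoconvex and of finite type at $0$. In this case both properties fail.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{C}
For every $n\ge3$ there is a smooth hypersurface in $\C^n$, of type $4$ at $0$, that has property (UC) and does not have property (E).
\end{introthm}

For the problem of deciding when (UC) holds see the survey of Della Sala and Lamel \cite{DL2}, where it is also shown that on a minimal manifold a nonzero CR function cannot vanish arbitrarily fast. To our knowledge, (E) was the only known source of (UC) on an embedded hypersurface, and it was open whether the two are equivalent. The analogous question for hypoellipticity has a positive answer: Nacinovich and Porten \cite{NP} proved that it is equivalent to (E). Unique continuation from a transversal curve, rather than from a point, is due to Rosay \cite{Ros} and Baouendi and Treves \cite{BT2}.

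Flat CR functions, and more generally CR functions with prescribed Taylor series, are constructed in \cite{BCP,DL1,DCL} under hypotheses such as the existence of a suitable peak function. In the pseudoconvex case of Theorem \ref{B}(i) one can use the peak functions of Bedford and Forn\ae ss \cite{BF}. Theorem \ref{B} assumes no peak function. Conditions for extension and non-extension on weakly pseudoconvex and more general boundaries are given in \cite{FR}.

\subsection{A sketch of the proof}

Use coordinates $(z,w)$ with $w=x+iy$. At the scale $a_j=8^{-j}$, and away from a small disc around $z_1=a_j$, the boundary of our domain is extremely close to the Levi flat hypersurface
$$y=\sum_{\nu\le j}m_\nu\log|1-z_1/a_\nu|,$$
where the weights $m_\nu>0$ decrease very fast. A leaf of this hypersurface that turns once around $z_1=a_j$ comes back translated by $2\pi m_j$ in the direction of $x$.

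Let $f$ be the holomorphic extension to $\Omega$ of a flat CR function. First we show that $f$ is very small on the sheet of a leaf that passes next to $0$. Then we follow this leaf for about $a_j/m_j$ turns. This is the Key Lemma. The sheets obtained are $2\pi m_j$-dense in a piece of the hypersurface of size $a_j$, so by H\"older continuity $f$ is small on the whole piece. Harmonic measure carries the estimate to the interior, and letting $j\to\infty$ gives $f=0$.

For Theorem \ref{B} we show that if a star-shaped pseudoconvex domain carries no nonzero flat holomorphic function, then its boundary contains a formal complex curve. When (E) fails, we apply this to the polynomial hull of one side of $M$. In $\C^2$ a perturbation of the formal curve supports $M$ from the other side, and this gives an explicit flat function.

\subsection{The hypersurfaces considered}

The domain in Theorem \ref{A} can be taken in any Gevrey class of index greater than $1$ (Remark \ref{rem}), so analyticity in Theorem \ref{B}(ii) cannot be weakened in this way. We do not know whether (UC) implies (E) for all real analytic hypersurfaces when $n\ge3$.

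\subsection{The main difficulty}

Each turn around $z_1=a_j$ costs a fixed power in the estimate, while flatness comes with no rate that is uniform in $f$. So flatness at the scale $a_j$ is far too weak to be used directly. Instead we compare the Taylor coefficients of $f$ on the leaves of all finer scales. Flatness is needed only to know that these coefficients tend to zero. The rate then comes from the geometry, which we choose.

This mechanism is related to Borel's monogenic functions \cite{Bor}. Subharmonic functions with a sequence of logarithmic poles were used to build pseudoconvex counterexamples by Sibony \cite{Sib}. Duality and polynomial hulls were applied to the Borel map in \cite{DCL}. The use of $L^2$ estimates on thin pseudoconvex neighborhoods, with polynomial losses, goes back to Dufresnoy \cite{Duf}.

\subsection{Contents of the paper}

Notation and known results are collected in \S\ref{SecPrel}.

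In \S\ref{SecMain} we construct the domain and deduce Theorem \ref{A} from the Key Lemma, which is proved in \S\ref{SecKey}.

Theorems \ref{B} and \ref{C} are proved in \S\ref{SecFin}.

Appendix \ref{App} contains the proof of the result on formal curves used for Theorem \ref{B}.

\section{Preliminaries}\label{SecPrel}

\subsection{General notation}

\begin{itemize}
\item Points of $\C^n$ are written $Z=(z,w)$, with $z=(z_1,z')\in\C^{n-1}$ and $w=x+iy$. If $n=2$ then $z'$ is absent.
\item Smooth means $C^\infty$. The open Euclidean ball is denoted by $B(X,r)$.
\item A \textit{side} of $M$ is a component of $B(0,r)\setminus M$, for a small $r$.
\item $\widehat K$ is the polynomial hull of a compact set $K$.
\item If $\psi$ is a defining function of $M$, the \textit{type} of $M$ at $0$ is the supremum of $\ord(\psi\circ\gamma)/\ord\gamma$ over nonconstant holomorphic germs $\gamma:(\C,0)\to(\C^n,0)$.
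\item For a bounded domain $W$, $A^\infty(W)$ is the space of holomorphic functions on $W$ all of whose derivatives extend continuously to $\overline W$. It is a Fr\'echet space with the norms $\|f\|_k=\max_{|\beta|\le k}\sup_W|\partial^\beta f|$.
\item If $0\in\overline W$, then $Tf\in\C[[Z]]$ is the Taylor series of $f\in A^\infty(W)$ at $0$.
\end{itemize}

\subsection{CR functions}

\begin{property}[\cite{BT1}]\label{pBT}
A continuous function defined near $0$ on $M$ is CR near $0$ if and only if it is a uniform limit of holomorphic polynomials on some compact neighborhood of $0$ in $M$.
\end{property}

\begin{property}[\cite{Tre,Tum}]\label{pTT}
Suppose that $M$ contains no germ of a complex hypersurface through $0$. Then for every compact neighborhood $K$ of $0$ in $M$, the hull $\widehat K$ contains a side of $M$.
\end{property}

\begin{property}[Boundary uniqueness]\label{pUniq}
A function that is holomorphic on a side of $M$, continuous up to $M$, and zero on a nonempty open part of $M$ is identically zero. This holds also for $n=1$.
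\end{property}

\begin{property}[\cite{Cat,HS}]\label{pCat}
If $\Omega$ is a bounded pseudoconvex domain with smooth boundary, then some $f\in A^\infty(\Omega)$ does not extend holomorphically across any boundary point. By Property \ref{pUniq}, $f|_{\partial\Omega}$ violates (E) at every point.
\end{property}

\begin{cor}\label{ext}
Let $M$ be as in Property \ref{pTT} and let $u$ be a continuous CR germ. Then $u$ extends to a holomorphic function $f$, continuous up to $M$, on a side contained in the hull of a compact subset of $M$. If $u$ is $C^\alpha$, $0<\alpha<1$, or smooth, then so is $f$ up to $M$ near $0$. If $u$ is smooth and flat then $Tf=0$.
\end{cor}

\begin{proof}
The polynomials of Property \ref{pBT} converge uniformly on the hull. The regularity is the boundary regularity of harmonic functions. If $u$ is flat and $Tf\neq0$, the lowest homogeneous part of $Tf$ vanishes on the real hyperplane $T_0M$, which is impossible.
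\end{proof}

Fix a smooth function $\Theta$ on $\C$, flat at $0$, that equals $\exp(-\xi^{-1/2})$ for $|\arg\xi|<3\pi/4$. It is obtained from $\exp(-\xi^{-1/2})$ by a cutoff in the argument.

\begin{lemma}\label{support}
Let $g\not\equiv0$ be holomorphic near $0$, with $g(0)=0$ and $\Re g\ge-|g|/2$ on $M$. Then (UC) fails.
\end{lemma}

\begin{proof}
On $M$ the function $g$ takes values in the closed sector $|\arg\xi|\le2\pi/3$, where $\bar\partial\Theta=0$. So $\Theta\circ g$ is smooth, CR and flat. It vanishes only where $g$ does, so its germ is nonzero.
\end{proof}

\subsection{Star-shaped domains and formal curves}

\begin{defn}
A bounded domain $W$ is \textbf{strongly star-shaped} if it is star-shaped with respect to every point of some ball $B(q,b)\subset W$.
\end{defn}

\begin{lemma}\label{star}
Let $W$, $q$, $b$ be as above and let $0<s\le1$.\\
(i) If $X\in\overline W$ and $|X|\le b/2$ then $B(X+sq,sb/2)\subset W$.\\
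(ii) The domain $W_s:=q+(1+s)(W-q)$ contains the open $sb$-neighborhood of $\overline W$, and lies in the $(s\diam W)$-neighborhood of $W$.
\end{lemma}

\begin{proof}
For $X\in\overline W$ we have $(1-s)X+sB(q,b)\subset W$. This gives (i). The same inclusion with $s/(1+s)$ in place of $s$ gives the first claim of (ii). The second is clear.
\end{proof}

\begin{defn}
A \textbf{formal curve} is a nonzero $\gamma\in(t\C[[t]])^n$. We write $\gamma_N$ for its truncation to degree $N$. We say that $\gamma$ \textbf{lies formally in} a set $S$ if $\dist(\gamma_N(t),S)=O(|t|^N)$ as $t\to0$ in $\C$, for every $N$.
\end{defn}

This condition is preserved by invertible formal changes of the parameter. If it holds for $\gamma(t)=\tilde\gamma(t^\mu)$ then it holds for $\tilde\gamma$.

\section{Proof of the main result}\label{SecMain}

\subsection{Notation}

\begin{itemize}
\item Put $a_j:=8^{-j}$ for $j\ge0$.
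\item Fix a smooth subharmonic function $L$ on $\C$ with $L(\xi)=\log|\xi|$ for $|\xi|\ge1/4$. Put $C_0:=\max(2,\sup|\nabla L|)$. Note that $|L(1-\xi)|\le C_0|\xi|$.
\item Fix a smooth convex function $\chi$ on $\R$ that vanishes on $(-\infty,0]$ and has $0<\chi'\le1$ on $(0,\infty)$.
\item All logarithms of numbers $1-\xi$ with $|\xi|<1$ are principal.
\end{itemize}

We now choose numbers $m_j$, $N_j$, $\delta_j$ for $j\ge1$, in this order, starting from $N_0=0$ and $\delta_0=1$. First choose $m_j>0$ with
\begin{equation}\label{m}
m_j\le\exp(-a_j^{-3}),\qquad C_0m_j/a_j\le\delta_{j-1}/40.
\end{equation}
Consider the domain and the two compact subsets of it
\begin{align*}
R_j&:=\{(\zeta,z'):\ |\Re\zeta|<1,\ |\Im\zeta|<2a_j/m_j,\ |z'|<a_j\},\\
S_j&:=\{(\log(1-z_1/a_j),z'):\ |z|\le a_j/4\},\\
S_j'&:=\{(\zeta-2\pi ik,z'):\ (\zeta,z')\in S_j,\ k\in\Z,\ |2\pi km_j|\le a_j\}.
\end{align*}
The set $S_j$ has interior points. By Montel's theorem and the identity theorem there is an integer $N_j>N_{j-1}$ such that, for every holomorphic $G$ on $R_j$ with $|G|\le1$,
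\begin{equation}\label{N}
\sup_{S_j}|G|\le2^{1-N_j}\quad\Longrightarrow\quad\sup_{S_j'}|G|\le m_j.
\end{equation}
Finally choose $\delta_j>0$ with
\begin{equation}\label{delta}
\delta_j\le m_j,\qquad\delta_j\le(a_{j+1}/2)^{jN_j}.
\end{equation}
Since $\delta_j\le\delta_{j-1}/2$, we get from \eqref{m}
\begin{equation}\label{tail}
C_0\sum_{\nu>j}m_\nu/a_\nu\le\delta_j/20\qquad(j\ge0).
\end{equation}

\begin{itemize}
\item Define $\lambda(z_1):=\sum_{j\ge1}m_jL(1-z_1/a_j)$ and $\eta(s):=\sum_{j\ge1}m_j\chi(s-a_{j-1}^2)$. By \eqref{m} both series converge with all derivatives, uniformly on compact sets.
\item Define $\rho(Z):=\lambda(z_1)+\eta(|Z|^2)-y$.
\item Define $\lambda_j(z_1):=\sum_{1\le\nu\le j}m_\nu\log|1-z_1/a_\nu|$.
\item For $|z_1|<a_j$ define $h_j(z_1):=\sum_{1\le\nu\le j}m_\nu\log(1-z_1/a_\nu)$. Thus $\Re h_j=\lambda_j$ and $h_0=0$.
\item Define $w_j(z):=i(h_j(z_1)+\delta_j)$.
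\end{itemize}
By \eqref{tail} we have $|\nabla\lambda|\le1/20$ and $0\le\eta'\le1/20$. Hence
\begin{equation}\label{lip}
|\nabla(\rho+y)|\le1/2\ \text{ on }B(0,1).
\end{equation}
Also $|h_j(z_1)|\le|z_1|/20$ for $|z_1|\le a_j/2$. Since $\rho(0)=0$, the set $\{\rho<0\}$ is near $0$ the region above a smooth graph. Let $\Omega$ be the component of $\{\rho<0\}$ that contains this region.

\subsection{Main ingredients}

\subsubsection{The domain}

\begin{prop}\label{dom}
The function $\rho$ is plurisubharmonic on $\C^n$. The domain $\Omega$ is bounded, has smooth boundary, and is strictly pseudoconvex at every boundary point except $0$.
\end{prop}

\begin{proof}
The function $\lambda$ is subharmonic, and $\eta$ is convex with $\eta(0)=0$ and $\eta'>0$ on $(0,\infty)$. So $\rho$ is plurisubharmonic, and strictly so outside $0$. The term $\eta(|Z|^2)$ grows quadratically and the other terms at most linearly, so $\Omega$ is bounded.

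It remains to see that $0$ is a regular value. At a critical point we have $2y\eta'(|Z|^2)=1$, $x=0$, $z'=0$ and $|z_1|=y|\nabla\lambda|\le y/20$. By convexity,
$$\eta(|Z|^2)\le|Z|^2\eta'(|Z|^2)\le\tfrac12\left(1+\tfrac1{400}\right)y.$$
Also $\lambda(z_1)\le y/400$. Since $y>0$, it follows that $\rho<0$ at this point.
\end{proof}

\subsubsection{Levi flat approximation}

\begin{lemma}\label{levi}
Let $j\ge1$, $|Z|\le a_{j-1}$, $|z_1|\le a_{j-1}/2$ and $|z_1-a_j|\ge a_j/4$. Then
$$|\rho(Z)-(\lambda_j(z_1)-y)|\le\delta_j/10.$$
\end{lemma}

\begin{proof}
For $\nu\le j$ we have $|1-z_1/a_\nu|\ge1/4$ and $\chi(|Z|^2-a_{\nu-1}^2)=0$. So these terms of $\rho$ add up to $\lambda_j(z_1)$. The two terms with a given index $\nu>j$ contribute at most $m_\nu(C_0/a_\nu+1)\le2C_0m_\nu/a_\nu$. Now use \eqref{tail}.
\end{proof}

\subsubsection{Key Lemma}

\begin{lemma}[Key Lemma]\label{key}
Let $r>0$ be small and $0<\alpha<1$. Let $f$ be holomorphic on $\Omega\cap B(0,r)$ and $\alpha$-H\"older on its closure. Suppose that $|f|\le1$ and that $f|_{\partial\Omega}$ is flat. Then for all large $j$
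$$|f(z,w_j(z)+2\pi km_j)|\le m_j\quad\text{whenever }|z|\le a_j/4,\ k\in\Z,\ |2\pi km_j|\le a_j.$$
\end{lemma}

The proof is given in \S\ref{SecKey}.

\subsection{Proof of Theorem \ref{A}}

Part (i) is Proposition \ref{dom}, and (E) fails by Property \ref{pCat}. Let $u$ be a flat H\"older continuous CR germ. We show that $u=0$. Below $C$ and $c$ are positive constants that do not depend on $j$ and $z$.

\medskip
Step 1. Extension to $\Omega$.\\
By (i), $\partial\Omega$ contains no complex hypersurface, so Corollary \ref{ext} applies. The hull of a compact subset of $\partial\Omega$ lies in $\{\rho\le0\}$, because $\rho$ is plurisubharmonic on $\C^n$. Hence $u$ extends to the side of $\Omega$. After multiplying by a constant we get a function $f$ as in the Key Lemma. We take $r<1$ so small that $\Omega\cap B(0,r)$ is connected and equals $\{\rho<0\}\cap B(0,r)$.

\medskip
Step 2. An estimate on a half-disc.\\
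Let $j$ be large and $|z|\le a_j/4$. Put $g(\tau):=f(z,w_j(z)+\tau)$. By Lemma \ref{levi}, $g$ is holomorphic near the closed half-disc $|\tau|\le a_j$, $\Im\tau\ge0$. By the Key Lemma and H\"older continuity, $|g|\le Cm_j^\alpha\le m_j^{\alpha/2}$ on its diameter. By the two constants theorem there is $\theta>0$, independent of $j$ and $z$, such that
\begin{equation}\label{arc}
|g(\tau)|\le m_j^\theta\quad\text{for }|\tau|=a_j/2,\ \Im\tau\ge0.
\end{equation}

\medskip
Step 3. An estimate in the interior.\\
Let $\Sigma:=\{\tau:|\arg(-i\tau)|\le\pi/4,\ |\tau|\le r/2\}$. For $\tau\in\Sigma$, \eqref{lip} gives
$$\rho(z,w_j(z)+\tau)\le\rho(z,w_j(z))+|\tau|/2-\Im\tau<0.$$
So $g$ is holomorphic and bounded by $1$ on $\Sigma$. The function
$$v(\tau):=(a_j/2)^2\left(|\tau|^{-2}-(r/2)^{-4}|\tau|^2\right)\cos(2\arg(-i\tau))$$
is harmonic on $\Sigma\cap\{|\tau|\ge a_j/2\}$. It is at most $1$ on the inner arc and zero on the rest of the boundary. By \eqref{arc} and the maximum principle, $\log|g|\le\theta v\log m_j$ on this region.

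Fix a closed disc $D$ in the interior of $\Sigma$. On $D$ we have $v\ge ca_j^2$, and so $|g|\le e^{-c/a_j}$ by \eqref{m}. Let $D'$ be the concentric open disc of half the radius. Since $|w_j(z)|\le a_j$, for large $j$ we obtain
$$|f|\le e^{-c/a_j}\quad\text{on }\{|z|\le a_j/4\}\times D'.$$

\medskip
Step 4. Conclusion.\\
Apply the Cauchy estimates in $z$ and let $j\to\infty$. All the derivatives $\partial_z^\beta f$ vanish on $\{0\}\times D'$. Hence $f=0$, and so $u=0$. \qed

\begin{rem}\label{rem}$ $\\
(i) The functions $L$ and $\chi$ can be chosen in any Gevrey class of index greater than $1$, and at each step $m_j$ can be taken as small as we wish. Hence $\rho$ can be taken in any such class.\\
(ii) There is no H\"older peak function at $0$, even a weak local one. Indeed, let $u$ be a H\"older CR germ with $u(0)=0$ and $\Re u\ge0$. Then $\Theta\circ u$ is H\"older and flat. It is CR, being the uniform limit of $\exp(-(u+\eps)^{-1/2})$ as $\eps\to0$. So $\Theta\circ u=0$, and $u=0$.
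\end{rem}

\section{Proof of the Key Lemma}\label{SecKey}

\subsection{The leaves}

Define a holomorphic map $\Gamma_j:R_j\to\C^n$ by
$$\Gamma_j(\zeta,z'):=\big(z_1,\ z',\ i(h_{j-1}(z_1)+m_j\zeta+\delta_j)\big),\qquad z_1:=a_j(1-e^\zeta).$$
It is well defined because $|z_1|<(1+e)a_j<a_{j-1}/2$.

\begin{lemma}\label{leaf}$ $\\
(i) We have $|\Gamma_j|<a_{j-1}$ and $-2\delta_j\le\rho\circ\Gamma_j<0$ on $R_j$.\\
(ii) If $|z|<a_j/2$, $k\in\Z$ and $|2\pi km_j|\le a_j$, then
$$\Gamma_j\big(\log(1-z_1/a_j)-2\pi ik,\ z'\big)=(z,\ w_j(z)+2\pi km_j).$$
\end{lemma}

\begin{proof}
The last coordinate $w$ of $\Gamma_j$ satisfies $|w|\le a_j/5+2a_j+2m_j\le3a_j$. So $|\Gamma_j|^2\le26a_j^2<a_{j-1}^2$. Moreover $|z_1-a_j|>a_j/e>a_j/4$ and $\Im w=\lambda_j(z_1)+\delta_j$. Now (i) follows from Lemma \ref{levi}. Part (ii) is a substitution.
\end{proof}

\subsection{The central sheet}

Let $f$ be as in the Key Lemma. For large $j$, Lemma \ref{leaf} shows that
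$$F_j(z):=f(z,w_j(z))$$
is holomorphic on the ball $|z|<a_j/2$, and $|F_j|\le1$. Write $F_j=\sum_kP_{j,k}$, where $P_{j,k}$ is a homogeneous polynomial of degree $k$. Put $\|P\|:=\sup_{|z|\le1}|P(z)|$.

\begin{lemma}\label{coef}$ $\\
(i) For every $k$ we have $\|P_{j,k}\|\to0$ as $j\to\infty$.\\
(ii) For large $j$ and all $k$ we have $\|P_{j,k}-P_{j+1,k}\|\le C\delta_j^\alpha(2/a_{j+1})^k$, where $C$ depends only on $f$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{leaf}(i) and \eqref{lip}, the point $(z,w_j(z))$ is within $4\delta_j$ of a point of $\partial\Omega$. That point has norm at most $2a_j$. Thus $|F_j|\le C_Na_j^N+C\delta_j^\alpha$ for every $N$. Since $\delta_j\le\exp(-a_j^{-3})$, we get $\sup|F_j|=O(a_j^N)$ for every $N$. It remains to use the Cauchy estimate $\|P_{j,k}\|\le(2/a_j)^k\sup|F_j|$.

(ii) For $|z|<a_{j+1}/2$ we have $|w_j(z)-w_{j+1}(z)|\le m_{j+1}+\delta_j\le2\delta_j$. Hence $|F_j-F_{j+1}|\le C\delta_j^\alpha$ on this ball. Apply the Cauchy estimate again.
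\end{proof}

\begin{cor}\label{central}
For all large $j$ we have $|F_j(z)|\le2^{1-N_j}$ for $|z|\le a_j/4$.
\end{cor}

\begin{proof}
Let $j\ge2/\alpha$ be large and let $k\le N_j$. For $\nu\ge j$, \eqref{delta} gives
$$(2/a_{\nu+1})^k\le(2/a_{\nu+1})^{N_\nu}\le\delta_\nu^{-1/\nu}\le\delta_\nu^{-\alpha/2}.$$
By Lemma \ref{coef}(i), $P_{j,k}=\sum_{\nu\ge j}(P_{\nu,k}-P_{\nu+1,k})$. Hence, by Lemma \ref{coef}(ii),
$$\|P_{j,k}\|\le C\sum_{\nu\ge j}\delta_\nu^{\alpha/2}\le C'\delta_j^{\alpha/2},$$
with $C'$ independent of $j$ and $k$. For $k>N_j$ we use $\|P_{j,k}\|\le(2/a_j)^k$. So for $|z|\le a_j/4$,
$$|F_j(z)|\le2C'\delta_j^{\alpha/2}+2^{-N_j}.$$
By \eqref{delta}, $\delta_j\le2^{-jN_j}$. Thus the first term is at most $2^{-N_j}$ when $j$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For large $j$ the function $G:=f\circ\Gamma_j$ is holomorphic on $R_j$ and $|G|\le1$. By Corollary \ref{central} and Lemma \ref{leaf}(ii) with $k=0$, we have $|G|\le2^{1-N_j}$ on $S_j$. By \eqref{N}, $|G|\le m_j$ on $S_j'$. By Lemma \ref{leaf}(ii) this is the assertion.
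\end{proof}

\section{Hypersurfaces of finite type}\label{SecFin}

\subsection{Formal curves in the boundary}

\begin{theorem}\label{curve}
Let $W\subset\C^n$, $n\ge2$, be a strongly star-shaped pseudoconvex domain with $0\in\partial W$. Suppose that $T:A^\infty(W)\to\C[[Z]]$ is injective. Then some formal curve lies formally in $\partial W$.
\end{theorem}

The proof is given in Appendix \ref{App}.

Choose linear coordinates in which $M=\{\psi=0\}$, where $\psi=y-\varphi(z,x)$, $\varphi(0)=0$ and $d\varphi(0)=0$. Put $U_\eps:=\{\psi>0\}\cap B(0,\eps)$.

\begin{lemma}\label{side}
For small $\eps$ the domain $U_\eps$ is star-shaped with respect to every point of $B(q,b)$, where $q=(0,i\eps/2)$ and $b=\eps/8$.
\end{lemma}

\begin{proof}
Let $X\in U_\eps$, $Y\in B(q,b)$ and $0\le s\le1$. As $\varphi$ has bounded second derivatives,
$$\psi((1-s)X+sY)\ge(1-s)\psi(X)+s(\psi(Y)-C\eps^2).$$
This is positive, because $\psi(Y)\ge3\eps/8-C\eps^2$.
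\end{proof}

\begin{cor}\label{curvecor}
Suppose that $M$ has property (UC). Let $\eps$ be small, and let $W\supset U_\eps$ be a strongly star-shaped pseudoconvex domain with $0\notin W$. Then some formal curve lies formally in $\partial W$.
\end{cor}

\begin{proof}
If $f\in A^\infty(W)$ and $Tf=0$, then $f|_M$ is a flat smooth CR germ, hence zero. By Property \ref{pUniq}, $f=0$. So Theorem \ref{curve} applies.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[Proof of (iii)]
We may assume that $U_\eps$ is the pseudoconvex side. If (UC) holds, Corollary \ref{curvecor} with $W=U_\eps$ gives a formal curve $\gamma$ with $\psi(\gamma_N(t))=O(|t|^N)$ for all $N$. Since $\ord\gamma_N=\ord\gamma$ for large $N$, this contradicts finite type. So (UC) fails, and therefore (E) fails.
\end{proof}

\begin{proof}[Proof of (i)]
Suppose that (UC) holds and that a smooth CR germ $u$ violates (E).

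\medskip
Step 1. A formal curve in the boundary of a hull.\\
By Properties \ref{pBT} and \ref{pTT}, after replacing $w$ by $-w$ if necessary, there are a small $\eps$ and polynomials that converge uniformly on $\overline{U_\eps}$, with limit $u$ on $M$ near $0$. Let $W$ be the interior of the polynomial hull of $\overline{U_\eps}$. It is bounded and pseudoconvex, and it contains $U_\eps$. The polynomials converge on $W$, so $0\notin W$.

For $Y\in B(q,b)$ and $0\le s<1$, the affine automorphism $X\mapsto(1-s)X+sY$ maps $\overline{U_\eps}$ into itself, by Lemma \ref{side}. Hence it maps the hull into itself, and $W$ into itself. So $W$ is a strongly star-shaped domain, with the same $q$ and $b$. By Corollary \ref{curvecor}, a formal curve $\gamma=(z(t),w(t))$ lies formally in $\partial W$.

\medskip
Step 2. We may assume that $\gamma=(z,h(z))$ with $h\in z\C[[z]]$.\\
If $z(t)=0$, change the parameter so that $\gamma=(0,t^\mu)$. For $t^\mu\in i\R_{>0}$ this point is $sq$ with $s$ comparable to $|t|^\mu$. By Lemma \ref{star}(i) its distance to $\partial W$ is at least $sb/2$, a contradiction.

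So we may assume that $z(t)=t^\mu$. Let $\omega$ be a primitive $\mu$-th root of unity, and suppose that $w(\omega t)-w(t)=ct^l+\cdots$ with $c\ne0$. Take $N>l$, and let $t\to0$ along a ray on which $ct^l\in i\R_{>0}$. Then
$$\gamma_N(\omega t)=\gamma_N(t)+sq+o(s),$$
with $s$ comparable to $|t|^l$. The point $\gamma_N(t)$ is within $o(s)$ of $\overline W$. By Lemma \ref{star}(i), $\dist(\gamma_N(\omega t),\partial W)\ge sb/4$ for small $t$, again a contradiction. Hence $w(t)$ is a series in $t^\mu$, which proves the claim.

\medskip
Step 3. A polynomial curve below $M$.\\
In this step $h_N$ denotes the truncation of $h$. Put $\psi_N(z):=\psi(z,h_N(z))$. If $X$ is near $0$ and $\psi(X)>0$, then $B(X,\psi(X)/2)\subset U_\eps\subset W$. Therefore, near $0$,
\begin{equation}\label{below}
\psi_N(z)\le C_N|z|^N\quad\text{for every }N.
\end{equation}
Since $M$ has finite type, the formal series $\psi(z,h(z))$ in $z,\bar z$ is nonzero. Let $P$ be its lowest homogeneous part and let $m=\deg P$. For $N>m$ we have $\psi_N=P+O(|z|^{m+1})$, so $P\le0$ by \eqref{below}.

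The polynomial $P$ has finitely many zeros on the unit circle. By Dirichlet's theorem on simultaneous approximation, there is an integer $l>m$ such that $\Re z^l>1/2$ at each of them. Put $H(z):=h_{l+1}(z)-iz^l$. Since $d\varphi(0)=0$,
$$\psi(z,H(z))=\psi_{l+1}(z)-\Re z^l+O(|z|^{l+1}).$$
On the open cone $\{\Re z^l>|z|^l/2\}$ this is at most $-|z|^l/2+O(|z|^{l+1})$, by \eqref{below}. On the complementary closed cone we have $P\le-c|z|^m$, so it is at most $-c|z|^m+O(|z|^{m+1})$. Thus $\psi(z,H(z))\le0$ for all small $z$.

\medskip
Step 4. A flat function.\\
Put $g:=-i(w-H(z))$. On $M$ near $0$,
$$\Re g=\varphi(z,x)-\Im H(z)=-\psi(z,H(z))+\varphi(z,x)-\varphi(z,\Re H(z))\ge-|g|/2.$$
By Lemma \ref{support}, (UC) fails. This contradiction proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
By (i) we may assume that $M$ has infinite type at $0$. In normal coordinates (see \cite[Chapter 4]{BER}) this means that $\varphi(z,0)\equiv0$. Then $|y|\le|x|$ on $M$ near $0$, so $\Re w^2\ge0$ there. By Lemma \ref{support}, (UC) fails, and hence so does (E).
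\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $\rho(z_1,w)$ and $\Omega\subset\C^2$ be the function and the domain of \S\ref{SecMain} for dimension $2$. Let $Q(z_1):=|z_1|^2+\frac12\Re z_1^2$. This is a positive definite real quadratic form. Near $0\in\C^n$, $n\ge3$, define
$$M:=\{\rho(z_1,w)+(|z'|^2-Q(z_1))^2=0\}.$$

\begin{lemma}
$M$ has type $4$ at $0$.
\end{lemma}

\begin{proof}
Each term of $\lambda$ is harmonic near $0$, and $\eta$ is flat at $0$. So the defining function is
$$\Re H+(|z'|^2-Q(z_1))^2+O(|Z|^5),$$
where $H=iw+p(z_1)$ and $p$ is a holomorphic polynomial with $p(0)=0$.

Let $\gamma$ be a curve of order $\mu$. If $\ord(H\circ\gamma)<4\mu$, the defining function vanishes on $\gamma$ to order less than $4\mu$. Otherwise $z\circ\gamma=(c_1,c')t^\mu+\cdots$ with $(c_1,c')\ne0$. The part of degree $4\mu$ is then the sum of a harmonic polynomial and
$$\Big((|c'|^2-|c_1|^2)|t|^{2\mu}-\tfrac12\Re(c_1^2t^{2\mu})\Big)^2.$$
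Its mean over $|t|=1$ is $(|c'|^2-|c_1|^2)^2+|c_1|^4/8>0$. So the type is at most $4$. The lines in $\{z_1=w=0\}$ show that it equals $4$.
\end{proof}

For $(z_1,w)\in\partial\Omega$ near $0$, the sphere $|z'|^2=Q(z_1)$ over this point lies in $M$. For a smooth CR germ $u$ on $M$ define a germ on $\partial\Omega$ by
$$Au(z_1,w):=\int_{|\omega|=1}u\big(z_1,\sqrt{Q(z_1)}\,\omega,w\big)\,d\sigma(\omega),$$
where $\sigma$ is the invariant probability measure on the unit sphere of $\C^{n-2}$.

\begin{lemma}\label{avg}$ $\\
(i) If $u=F|_M$ with $F$ holomorphic near $0$, then $Au(z_1,w)=F(z_1,0,w)$.\\
(ii) The germ $Au$ is Lipschitz and CR. It is flat if $u$ is.
\end{lemma}

\begin{proof}
Part (i) is the mean value property. By (i) and Property \ref{pBT}, $Au$ is a uniform limit of polynomials, hence CR. The rest holds because $\sqrt Q$ is a norm on $\C=\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
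Let $f\in A^\infty(\Omega)$ be as in Property \ref{pCat}. Near $0$ the projection $(z_1,z',w)\mapsto(z_1,w)$ maps $M$ into $\overline\Omega$. So $u:=f(z_1,w)$ is a smooth CR germ on $M$, and $Au=f|_{\partial\Omega}$. By Lemma \ref{avg}(i), $u$ has no holomorphic extension. Thus (E) fails.

Now let $u$ be any flat smooth CR germ on $M$. By Lemma \ref{avg}(ii) and Theorem \ref{A}, $Au=0$. On the curve $M\cap\{z=0\}$ we have $u=Au$. So every flat smooth CR germ vanishes on this curve near $0$.

Since $M$ has finite type, Corollary \ref{ext} extends $u$ to a holomorphic function $F$ on a side $U$, smooth up to $M$, with $TF=0$. We may assume that the slice $U\cap\{z=0\}$ is connected. Each $\partial_z^\beta F$ restricts to a flat smooth CR germ, and hence vanishes on an arc of the boundary of the slice. By Property \ref{pUniq} in one variable it vanishes on the slice. Therefore $F=0$, and (UC) holds.
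\end{proof}

\appendix
\section{Flat functions on star-shaped pseudoconvex domains}\label{App}

Here we prove Theorem \ref{curve}. We keep its assumptions, and let $B(q,b)$ be a ball with respect to which $W$ is star-shaped.

\subsection{A curve with bounded derivatives}

\begin{theorem}[Eidelheit, see {\cite[Theorem 26.27]{MV}}]\label{eid}
Let $E$ be a Fr\'echet space with an increasing fundamental system of seminorms $\|\cdot\|_k$. Let $\ell_1,\ell_2,\dots$ be linearly independent continuous functionals. Suppose that for each $k$ the linear combinations of the $\ell_\nu$ that are bounded with respect to $\|\cdot\|_k$ form a finite dimensional space. Then $f\mapsto(\ell_\nu(f))_\nu$ maps $E$ onto $\C^{\mathbb N}$.
\end{theorem}

\begin{lemma}\label{bdd}
There are an integer $k$ and a formal curve $\gamma$ with the following property. For every $j$, the coefficient of $t^j$ in $(Tf)\circ\gamma$ is bounded by $C_j\|f\|_k$ for all $f\in A^\infty(W)$.
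\end{lemma}

\begin{proof}
Let $\mathcal D$ be the space of linear functionals on $\C[[Z]]$ that depend on finitely many coefficients. Let $V_k\subset\mathcal D$ consist of those $\ell$ for which $\ell\circ T$ is bounded with respect to $\|\cdot\|_k$.

Suppose that all the $V_k$ are finite dimensional. Then $T$ is onto by Theorem \ref{eid}, and so it is an isomorphism of Fr\'echet spaces. This is impossible, since $A^\infty(W)$ has a continuous norm and $\C[[Z]]$ has none. So we can fix $k$ with $\dim V_k=\infty$.

If $\ell\in V_k$ and $g\in\C[[Z]]$, then $\ell(g\,\cdot)\in V_k$, because $g$ can be replaced by a polynomial. Hence the annihilator $\mathfrak a\subset\C[[Z]]$ of $V_k$ is an ideal. As $\C[[Z]]$ is the full algebraic dual of $\mathcal D$, the quotient $\C[[Z]]/\mathfrak a$ is the dual of $V_k$, and every element of $\mathcal D$ that kills $\mathfrak a$ lies in $V_k$.

The local ring $\C[[Z]]/\mathfrak a$ is infinite dimensional over $\C$, so it has positive Krull dimension. It therefore has a quotient that is a complete local domain of dimension one. The normalization of this quotient is $\C[[t]]$. This gives a formal curve $\gamma$ with $F\circ\gamma=0$ for all $F\in\mathfrak a$. The coefficients of $F\circ\gamma$ are elements of $\mathcal D$ that kill $\mathfrak a$, so they lie in $V_k$.
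\end{proof}

From now on we fix such $k$ and $\gamma$.

\subsection{The curve does not leave the closure}

We need the following special case of Skoda's division theorem.

\begin{theorem}[\cite{Sko}]\label{skoda}
Let $W'\subset\C^n$ be a bounded pseudoconvex domain and let $X\notin\overline{W'}$. Then there are holomorphic functions $g_1,\dots,g_n$ on $W'$ with $\sum_\nu(Z_\nu-X_\nu)g_\nu=1$ and
$$\int_{W'}\sum_\nu|g_\nu|^2\,|Z-X|^{4-4n}\le2\int_{W'}|Z-X|^{2-4n}.$$
\end{theorem}

\begin{cor}\label{div}
Let $|X|\le1$ and $\dist(X,\overline W)\ge d$, with $d>0$ small. Then there are functions $g_\nu$, holomorphic near $\overline W$, with $\sum_\nu(Z_\nu-X_\nu)g_\nu=1$ and $\|g_\nu\|_k\le Cd^{-\kappa}$. Here $\kappa:=3n+k$, and $C$ depends only on $W$ and $k$.
\end{cor}

\begin{proof}
Apply Theorem \ref{skoda} to $W'=W_s$ with $s=d/(2\diam W)$. By Lemma \ref{star}(ii), $\dist(X,W_s)\ge d/2$, so $\|g_\nu\|_{L^2(W_s)}\le Cd^{1-2n}$. By the same lemma, $W_s$ contains a neighborhood of $\overline W$ of width comparable to $d$. The Cauchy estimates give the bound.
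\end{proof}

\begin{prop}\label{in}
For every $N\ge1$ we have $\dist(\gamma_N(t),\overline W)\le|t|^N$ for all small $t$.
\end{prop}

\begin{proof}
Suppose that this fails for some $N$ and arbitrarily small $t_0\ne0$. Put $J:=N\kappa$. Since $\gamma_J-\gamma_N=O(t^{N+1})$, the point $X:=\gamma_J(t_0)$ is at distance at least $d:=|t_0|^N/2$ from $\overline W$ when $t_0$ is small. Take $g_\nu$ from Corollary \ref{div}, substitute $Z=\gamma_J(t)$, and divide by $t-t_0$. Near $t=0$ we get
$$\frac1{t-t_0}=\sum_\nu\frac{\gamma_{J,\nu}(t)-\gamma_{J,\nu}(t_0)}{t-t_0}\;g_\nu(\gamma_J(t)).$$
The fractions on the right are polynomials in $t$ whose coefficients are bounded independently of $t_0$. Up to degree $J$ the series $g_\nu\circ\gamma_J$ agrees with $(Tg_\nu)\circ\gamma$. Compare the coefficients of $t^J$ and use Lemma \ref{bdd}:
$$|t_0|^{-J-1}\le Cd^{-\kappa}=C'|t_0|^{-J},$$
with $C'$ independent of $t_0$. This is false for small $t_0$.
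\end{proof}

\subsection{The curve does not enter the domain}

\begin{prop}\label{out}
For every $N\ge1$ we have $\dist(\gamma_N(t),\C^n\setminus W)\le|t|^N$ for all small $t$.
\end{prop}

\begin{proof}
Suppose that $B(\gamma_N(t_0),|t_0|^N)\subset W$ for some $N$ and arbitrarily small $t_0\ne0$. Put $r:=|t_0|$, $J:=2N+2$ and $\delta:=r^{J-1}$. By Proposition \ref{in} and Lemma \ref{star}(i), if $r$ is small then
\begin{equation}\label{lift}
\gamma_J(t)+sq\in W\quad\text{for }|t|\le2r,\ \delta\le s\le1.
\end{equation}
The map $t(\xi):=2t_0(2\xi+1)/(2+\xi)$ sends the closed unit disc onto the disc $|t|\le2r$, with $t(0)=t_0$ and $t(-1/2)=0$. On the annulus $r^N\le|\xi|\le1$ consider the holomorphic maps
$$\Phi_\sigma(\xi):=\gamma_J(t(\xi))+\big(\delta+\sigma(2+\xi+\xi^{-1})\big)q,\qquad0\le\sigma\le2\delta.$$

By \eqref{lift}, $\Phi_0$ maps the annulus into $W$. On the outer circle $2+\xi+\xi^{-1}\in[0,4]$, so by \eqref{lift} every $\Phi_\sigma$ maps this circle into $W$. On the inner circle $t(\xi)-t_0=O(r^{N+1})$ and $\delta/|\xi|=r^{N+1}$. Hence $\Phi_\sigma(\xi)=\gamma_N(t_0)+O(r^{N+1})$ there, and this point lies in $W$ as well.

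The function $-\log\dist(\cdot,\partial W)$ is plurisubharmonic on $W$. By the maximum principle, the set of those $\sigma$ for which $\Phi_\sigma$ maps the whole annulus into $W$ is closed. It is also open and contains $0$, so it contains $2\delta$. But $\Phi_{2\delta}(-1/2)=0\notin W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
By Propositions \ref{in} and \ref{out}, for small $t$ the closed ball of radius $|t|^N$ around $\gamma_N(t)$ meets both $\overline W$ and the complement of $W$. Hence it meets $\partial W$.
\end{proof}

\end{document}
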